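\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\Int}{Int}

\title{On the manifolds supporting sectional-Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every compact connected manifold of dimension $n\geq 3$ with nonempty boundary supports a sectional-Anosov flow. If $n\geq4$, the flow can be chosen robustly transitive after drilling finitely many arcs out of the manifold. As applications we obtain robustly transitive sectional-Anosov flows with any finitely presented fundamental group, Lorenz-type attractors whose basin is the complement of a graph in any closed manifold of dimension at least four, and essentially hyperbolic sectional-Anosov flows on all compact $3$-manifolds with boundary.
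\end{abstract}

\maketitle

\section{Introduction}

\noindent
A compact manifold is said to {\em support a sectional-Anosov flow} if it carries a vector field which points inward along the boundary and has sectional-hyperbolic maximal invariant set \cite{m1}. The first examples are the closed manifolds with an Anosov flow, and the trapping regions of the saddle-type hyperbolic attractors, of the {\em geometric Lorenz attractor} \cite{abs}, \cite{gw} and of the {\em multidimensional Lorenz attractors} \cite{bpv}. They raise the question of which manifolds occur. On a closed manifold every sectional-Anosov flow is Anosov \cite{bm}, and there are strong obstructions: in dimension three, for instance, the fundamental group must grow exponentially \cite{pt}. For manifolds with boundary, the constructions known to us deal with particular families. Morales realized the orientable handlebodies \cite{m2}, with transitive flows when the genus is at least two \cite{m3}, and Sodero \cite{so} treated a further family of $3$-manifolds. In the other direction, topological hypotheses are known to restrict the dynamics \cite{m1}. Bautista and Morales \cite{bm1} showed that in dimension three the basins of the hyperbolic attractors and singularities form a dense set, and deduced that on an atoroidal manifold, under additional assumptions on the flow, the singularities alone attract a dense set.

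In this paper we solve the existence problem for manifolds with boundary: {\em every} one of them, in {\em every} dimension $n\geq3$, supports a sectional-Anosov flow. For $n\geq4$ we also obtain robust transitivity, at the cost of removing finitely many arcs. This has three consequences. First, from dimension four on, transitive sectional-Anosov flows impose no restriction on the fundamental group. Second, every closed manifold of dimension at least four is, up to a graph, the basin of a single robustly transitive sectional-hyperbolic attractor. Third, the topology of a $3$-manifold with boundary never decides by itself whether its sectional-Anosov flows are essentially hyperbolic. We now give the precise statements.

Let $M$ be a compact connected $n$-manifold and let $X$ be a vector field on $M$, inwardly transverse to $\partial M$, with flow $X_t$. Its {\em maximal invariant set} is
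$$
M(X)=\bigcap_{t\geq0}X_t(M).
$$
We write $\omega(x)$ for the omega-limit set of $x$. A compact invariant set $A$ is {\em transitive} if $A=\omega(x)$ for some $x\in A$, and {\em attracting} if $A=\bigcap_{t\geq0}X_t(U)$ for a positively invariant compact neighborhood $U$. An {\em attractor} is a transitive attracting set. The {\em basin} of $A$ is $\{x:\omega(x)\subset A\}$. We denote the conorm of a linear map by $m(\cdot)$.

\begin{defi}[\cite{memo}]
A compact invariant set $\Lambda$, all of whose singularities are hyperbolic, is {\em sectional-hyperbolic} if there are a continuous invariant splitting $T_\Lambda M=E^s\oplus E^c$, with $\dim E^s\geq1$ and $\dim E^c\geq2$, and constants $K,\lambda>0$ such that for $x\in\Lambda$ and $t\geq0$:
\begin{enumerate}
\item $\|DX_t(x)|E^s_x\|\leq Ke^{-\lambda t}$;
\item $\|DX_t(x)|E^s_x\|\leq Ke^{-\lambda t}\,m(DX_t(x)|E^c_x)$;
\item $|\det(DX_t(x)|L)|\geq K^{-1}e^{\lambda t}$ for every $2$-plane $L\subset E^c_x$.
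\end{enumerate}
\end{defi}

\begin{defi}
The vector field $X$ is a {\em sectional-Anosov flow} if $M(X)$ is sectional-hyperbolic \cite{m1}. It is {\em transitive} if $M(X)$ is transitive, and {\em robustly transitive} if every vector field $C^1$ close to it is transitive.
\end{defi}

These definitions require $n\geq3$. Our first theorem says that nothing else is required when there is a boundary.

\begin{theorem}
\label{thA}
Every compact connected manifold of dimension $n\geq3$ with nonempty boundary supports a $C^\infty$ sectional-Anosov flow with $\dim E^s=1$.
\end{theorem}

This flow cannot always be transitive. If it is, all its singularities have $(n-2)$-dimensional unstable manifolds (see \cite[Section 2]{cy}), and by the Poincar\'e--Hopf theorem their number is $(-1)^n\chi(M)$. So in general the manifold has to be modified. The {\em exterior} of a finite family of disjoint properly embedded arcs is the complement of an open tubular neighborhood of their union.

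\begin{theorem}
\label{thB}
Every compact connected manifold of dimension $n\geq4$ with nonempty boundary contains a finite family of disjoint properly embedded arcs whose exterior supports a robustly transitive $C^\infty$ sectional-Anosov flow. This flow has $\dim E^s=1$ and has singularities, all with $(n-2)$-dimensional unstable manifold.
\end{theorem}

Removing arcs does not change the fundamental group in these dimensions, so we obtain the following.

\begin{corollary}
\label{co1}
For every $n\geq4$, every finitely presented group is the fundamental group of a compact $n$-manifold supporting a robustly transitive sectional-Anosov flow.
\end{corollary}

In particular there are simply connected examples. There are none in dimension three, where a manifold with boundary and $\chi\leq0$ has positive first Betti number. The next corollary concerns attractors in closed manifolds.

\begin{corollary}
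\label{co2}
Every closed connected manifold of dimension $n\geq4$ carries a $C^\infty$ vector field with a robustly transitive sectional-hyperbolic attractor whose basin is the complement of a finite graph. The attractor contains singularities with $n-2$ expanding eigenvalues.
\end{corollary}

The number $n-2$ is the largest possible for a sectional-hyperbolic attractor. The attractors in \cite{bpv} reach $n-3$, and the four-dimensional attractor in \cite{bly}, which has singularities of different indices, is not sectional-hyperbolic.

To finish, recall that a vector field is {\em essentially hyperbolic} if the basins of finitely many hyperbolic attractors cover an open and dense set. By \cite{bm1}, a three-dimensional sectional-Anosov flow has this property exactly when the basin of its set of singularities is nowhere dense.

\begin{corollary}
\label{co3}
Every compact connected $3$-manifold with nonempty boundary supports an essentially hyperbolic sectional-Anosov flow, and also a sectional-Anosov flow for which the basin of one singularity is dense.
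\end{corollary}

We do not determine which manifolds support a transitive sectional-Anosov flow without any drilling. For example, we do not know whether some ball does.

The proof of Theorem \ref{thA} builds the flow one handle at a time, gluing blocks along transversals as in \cite{fw}, \cite{bby}. There are two difficulties. A handle of index $j<n-2$ cannot carry just a saddle, because that saddle would not be sectionally expanding. We put in it the product of a linear expansion with a Lorenz-type attractor of $\R^{n-j}$ whose strong stable manifolds are vertical lines. The rest of the handle consists of handles of higher index, so the process ends. The attractor is a variant of the one in \cite{bpv}, in which the solenoid is replaced by an immersion of the punctured torus in Euclidean space, as in Kirby's torus trick \cite{k}. The second difficulty is that the attaching sphere of a handle of index $n-1$ cannot in general be made transverse to the stable foliation. We reduce its tangencies to folds by a theorem of Eliashberg and Mishachev, and absorb each fold with a singularity. For Theorem \ref{thB} we omit the handles of index $n-1$ and create recurrence by dragging a small piece of the unstable manifold of a singularity out to the boundary. Section 2 contains the lemmas, and the results are proved in Section 3.

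\section{Preliminaries}

\noindent
In this section we construct the blocks and explain how to attach them. Everything is $C^\infty$, corners are rounded, and $I=[-1,1]$. The last coordinate of $\R^m$ is denoted by $y$ and called vertical. We use the elementary theory of handles freely \cite{mi}.

Let $X$ be a vector field on a compact manifold $N$, inwardly transverse to $\partial N$. Let $V$ be a vector field without zeros such that the line field $\R V$ is invariant under $DX_t$. Let $a_t(x)$ be the norm of $DX_t(x)$ on $\R V(x)$, let $A_t(x)$ be the map induced by $DX_t(x)$ on $TN/\R V$, and put
$$
\kappa_t(x)=\max\left\{a_t(x),\ a_t(x)\|A_t(x)^{-1}\|,\ \|{\textstyle\bigwedge^2}A_t(x)^{-1}\|\right\}.
$$
An operator on the zero space has norm $0$. Note that $\kappa_{s+t}(x)\leq\kappa_s(X_t(x))\kappa_t(x)$. We shall use the following auxiliary notion.

\begin{defi}
We say that $X$ is {\em ruled} (by $V$) if its singularities are hyperbolic and there are $K\geq1$ and $\lambda>0$ such that
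\begin{equation}
\label{ruled}
\kappa_t(x)\leq Ke^{-\lambda t}\qquad\mbox{for all }t\geq0
\end{equation}
and all $x\in N$.
\end{defi}

\begin{lemma}
\label{crit}
Inequality (\ref{ruled}) holds on $N$ provided that, for every ergodic invariant measure, $\lim t^{-1}\log\kappa_t<0$ almost everywhere. In dimension at least three, a compact invariant set with hyperbolic singularities and a continuous invariant line field satisfying (\ref{ruled}) is sectional-hyperbolic, and $E^s$ is that line field. In particular, ruled vector fields are then sectional-Anosov.
\end{lemma}

\begin{proof}
The first assertion is Schreiber's theorem \cite{sc}: for a continuous subadditive function over a semiflow of a compact metric space, the uniform growth rate is the maximum of the growth rates of the ergodic measures.

For the second, consider the action of $DX_t$ on the continuous complements of the line field. This graph transform has Lipschitz constant $\sup a_t\|A_t^{-1}\|$, so it is a contraction for large $t$. Its fixed point $E^c$ is invariant under the whole flow by uniqueness. The projection $E^c\to TN/\R V$ has bounded distortion and conjugates $DX_t$ to $A_t$. Hence (\ref{ruled}) gives the three required inequalities.
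\end{proof}

On a hypersurface transverse to $X$, such as $\partial N$, we denote by $V^\partial$ the projection of $V$ along $X$. The holonomy between two such hypersurfaces carries $V^\partial$ to a positive multiple of $V^\partial$. A hypersurface of $\partial N$ is transverse to $V^\partial$ if and only if the union of the orbits through it is transverse to $V$.

\begin{lemma}
\label{zeros}
If $X$ is ruled, then $V^\partial$ has finitely many zeros on $\partial N$, all nondegenerate.
\end{lemma}

\begin{proof}
At a zero, $X$ is parallel to $V$. The positive orbit is then tangent to $V$ and has finite length, so it converges to a singularity $\sigma$ along the $V$-orbit of $\sigma$. There are at most two such orbits for each $\sigma$. In coordinates $(z,y)$ around $\sigma$ with $V=\partial_y$ we have $X=(X^0(z),X^1(z,y))$, with $DX^0(0)$ invertible. On a transversal $y=\mathrm{const}$ we get $V^\partial=-X^0/X^1$, whose zero is nondegenerate.
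\end{proof}

Next we recall two results from differential topology. A hypersurface $Q$ has a {\em fold} with respect to a vector field $U$ at a point if, in some coordinates $(\theta,z,y)$ centered there, $U$ is a positive multiple of $\partial_y$ and $Q=\{z=y^2\}$.

\begin{theorem}
\label{hp}
Let $Q$ be a compact co-oriented hypersurface of a manifold $P$, and let $U$ be a vector field on $P$. Suppose that $U|Q$ is homotopic, through sections of $TP|Q$ without zeros, to the positive normal of $Q$.
\begin{enumerate}
\item[(a)] If $K\subset\Int Q$ is a compact polyhedron of positive codimension, there is an ambient isotopy $g_t$ such that $g_1(Q)$ is positively transverse to $U$ near $g_1(K)$.
\item[(b)] If $Q$ is closed and $\dim Q\geq2$, then $Q$ is isotopic to a hypersurface which is transverse to $U$ except for folds along finitely many disjoint spheres of codimension one, each bounding a smooth disc in the hypersurface.
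\end{enumerate}
\end{theorem}

Part (a) is Gromov's theorem on directed embeddings \cite{g}, in the form \cite[Theorem 4.4.1]{em1}. Part (b) is \cite[Theorem 2.10.1 and Section 3]{em2}; see also \cite{sp}, \cite{dt}. In both cases one uses the rotation of $TQ$ to $U^\perp$ given by the homotopy. In (b) this produces a hypersurface transverse to $U$ with cuspidal edges along spheres, and the edges become folds when they are rounded. The spheres bound discs by construction. (By the smooth Schoenflies theorem this is automatic unless $\dim Q=4$.)

We can now construct the attractors which will be placed in the handles. We write $\T^k=\R^k/\Z^k$, and call the sets $\{p\}\times I$ the {\em fibres} of $\T^k\times I$.

\begin{lemma}
\label{model}
Let $m\geq3$ and $k=m-2$. There are a compact connected domain $B\subset\R^m$ with $H^{m-1}(B;\Z_2)=0$ and a vector field $Z$ on $B$, ruled by $\partial_y$, with the following properties.
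\begin{enumerate}
\item $Z$ has a single singularity $\sigma$. In suitable coordinates $Z$ is linear near $\sigma$, with eigenvalues $2,\dots,2,-1,-2$.
\item There are a cross section $S\cong\T^k\times I$ in $\Int B$, with vertical fibres, and a point $q\in\T^k$ such that the orbits through $\{q\}\times I$ converge to $\sigma$ without returning to $S$. The other points of $S$ return to $\Int S$. The return map contracts the fibres and covers a map $f:\T^k\setminus\{q\}\to\T^k$ with $m(Df)\geq1000\sqrt k$.
\item Every positive orbit meets $\Int S$ or converges to $\sigma$. Every orbit in $B(Z)\setminus\{\sigma\}$ meets $\Int S$.
\item A smooth graph in $S$ over a ball of radius $r\leq1/100$ has a part which, after finitely many returns, crosses every fibre transversally. Until then it stays over points at distance at least $r/2$ from $q$.
\item There is a periodic orbit $\gamma$ such that $W^u(\gamma)$ crosses every fibre transversally, at points whose earlier passages through $S$ lie over points at distance more than $1/10$ from $q$.
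\end{enumerate}
\end{lemma}

\begin{proof}
{\em The plug.} Take $q=0$. On $\T^k\times[0,1]$ consider the Cherry-type vector field
$$
Z^0(p,u)=\big(2\chi(u)\beta(p)\,p,\ 1-\alpha(p)+\alpha(p)g(u)\big).
$$
Here $\alpha,\beta$ are radial bump functions supported in $|p|<1/10$, with $\alpha=1$ near $0$ and $\beta=1$ on the support of $\alpha$. The function $g$ equals $1$ near $0$ and $1$, has exactly two zeros $u_1<u_2$, equals $u_1-u$ near $u_1$, and has $g'(u_2)>0$. The function $\chi\geq0$ vanishes near $0$ and $1$, and equals $1$ on the support of $1-g$.

The zeros of $Z^0$ are a saddle $(0,u_1)$ and a source $(0,u_2)$. Along an orbit $|p|$ never decreases, and $\dot p=2p$ wherever $\dot u\neq1$. So every orbit with $p\neq0$ reaches $u=1$. By rotational symmetry the unstable manifold of the saddle meets $u=1$ in the boundary of a round disc $\Delta$. The orbits through $\Int\Delta\times\{1\}$ come from the source, and the holonomy from $u=0$ to $u=1$ is a diffeomorphism $h:\T^k\setminus\{q\}\to\T^k\setminus\Delta$. In polar coordinates, and up to constants, the passage by the saddle is the map $r\theta\mapsto(\theta,r^{1/2})$ from a punctured disc to a cylinder. Hence $m(Dh)$ is bounded away from zero.

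Fix concentric round discs $\Delta_1\subset\Int\Delta_2$ and $\Delta_2\subset\Int\Delta$. Remove from $\T^k\times[0,1]$ the orbits through $\Int\Delta_2\times\{1\}$ and a small negatively invariant open neighborhood of the source. What remains is a compact set $E$, which positive orbits can leave only through $(\T^k\setminus\Int\Delta_2)\times\{1\}$.

\smallskip
{\em Embedding the plug.} The torus $\T^k$ embeds in $\R^k\times\R$. The complement of a disc in $\T^k$ retracts onto a $(k-1)$-dimensional polyhedron, so the Gauss map is null-homotopic there. Apply Theorem \ref{hp}(a) with $U=\partial_y$ and compose with a diffeomorphism of $\T^k$. We obtain an embedding $(\xi,\eta):\T^k\to\R^k\times\R$ such that $\xi$ is an immersion outside $\Int\Delta_1$. We may assume that $\xi$ preserves orientation there.

Let $\zeta\geq0$ equal $1$ near $\Delta_1$ and be positive exactly on an open round disc with closure in $\Int\Delta_2$. Put $\tau=\zeta\cdot(\eta-\max\eta-1)\leq0$. Then $(\tau,\xi):\T^k\to\R\times\R^k$ is an immersion: near $\Delta_1$ because $(\eta,\xi)$ is one, and elsewhere because $\xi$ is one. Use coordinates $(t,x,y)\in\R\times\R^k\times\R$. Let $\nu$ be the unit normal of this immersion which equals $\partial_t$ on the connected set $\{\tau=0\}$. For small $\epsilon>0$,
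$$
\Phi(p,u,v)=\big((\tau,\xi)(p)+\epsilon(u-1)\nu(p),\ \eta(p)+\epsilon v\big)
$$
is an embedding of $\T^k\times I\times I$ in $\R^m$ sending $\partial_v$ to $\epsilon\partial_y$. Its image lies in $\{t\leq0\}$, and $t=0$ only where $\tau=0$ and $u=1$. To see this, note that $\tau$ has a negative maximum on the compact set where the $t$-component of $\nu$ is nonpositive. Thus $\Phi(E\times I)$ meets $\{t=0\}$ exactly in its {\em exit face}
$$
\Pi=\Phi\big((\T^k\setminus\Int\Delta_2)\times\{1\}\times I\big).
$$

\smallskip
{\em The return tube.} Choose $C>1$ with $\Pi\subset\{|x|<C,\ |y|<C\}$, a point $p_0\notin\Delta$, a large number $L$, and a linear form $\ell$ on $\R^k$ of norm $1/2$ which has no zeros on $\Z^k\setminus\{0\}$. For small $\epsilon'>0$ there is an embedding $\Xi:D^k\times[0,1]\times I\to\R^m$, sending $\partial_v$ to a positive multiple of $\partial_y$, such that
$$
\Xi(w,s,v)=
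\begin{cases}
(\epsilon s,\,Cw,\,Cv)&\mbox{for $s$ near }0,\\
\Phi(p_0+Lw,\ s-1,\ \ell(w)+\epsilon'v)&\mbox{for $s$ near }1,
\end{cases}
$$
and which misses $\Phi(E\times I)$ for $0<s<1$.

Indeed, first shrink the initial face inside $\{t>0\}$ to get a thin tube. Lead it along a horizontal arc around the image of $\Phi$, and bring it to $\Phi(p_0,-1,0)$ along the half-line parallel to the $t$-axis. This half-line meets the image of $\Phi$ only at its endpoint, because $(\xi,\eta)$ is injective and $\epsilon$ is small. Then continue inside $\Phi(\T^k\times[-1,0]\times I)$ with the slices
$$
(w,v)\mapsto\Phi(p_0+L'w,\ u,\ b\,\ell(w)+\epsilon'v).
$$
As $u$ increases, first raise $b$ from $0$ to $1$ while $L'$ is small, and then raise $L'$ to $L$. The slices with $b=1$ are embedded as soon as $2\epsilon'L<|\ell(i)|$ for all $i\in\Z^k$ with $0<|i|\leq2L$.

\smallskip
{\em The vector field.} Put $Z=(Z^0,-2\chi(u)v)$ in the chart $\Phi$ near $E\times I$, and $Z=\partial_s$ in the chart $\Xi$. The formulas agree near the two ends of the tube. They define a vector field preserving the vertical line field on a neighborhood of
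$$
F=\Phi(E\times I)\cup\Xi(D^k\times[0,1]\times I).
$$
The set $F$ is compact, connected and positively invariant. Let $S=\Phi(\T^k\times\{0\}\times I)$. The return map of $S$ contracts the fibres, has image in $\Int S$, and covers
$$
f(p)=p_0+(L/C)\,\xi(h(p)).
$$
As $C$, $\xi$ and $h$ do not depend on $L$, we get (2) by taking $L$ large. Property (1) is clear.

Let $\Lambda=\bigcap_{t\geq0}Z_t(F)$. A point of $\Lambda$ in the plug either lies on the local unstable manifold of $\sigma$ or comes from the interior of the final face of the tube. A point of $\Lambda$ in the tube comes from $\Pi$, which lies in the interior of the initial face. Hence $\Lambda\subset\Int F$, and $\Lambda$ is an attracting set. We take for $B$ a smooth trapping region which contains $F$ in its interior and lies in a small neighborhood of $F$. It exists because a Lyapunov function identifies the basin minus $\Lambda$ with a product $P\times\R$, in which $F$ is the region above the graph of a lower semicontinuous function, and this function is an increasing limit of smooth ones. Every positive orbit in $B$ enters $F$, and (3) follows.

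The sets $B$ and $F$ have the same \v{C}ech cohomology, namely that of $\Lambda$. The two pieces of $F$ meet in the disjoint union of $\Pi$ and a ball, which has $H^k=0$. The tube is a ball, and $H^{k+1}(E)=0$ because $E$ is a compact subset of $\T^k\times\R$. By Mayer--Vietoris, $H^{m-1}(B;\Z_2)=0$.

To see that $Z$ is ruled we apply Lemma \ref{crit}. At $\sigma$ the condition follows from (1). For any other ergodic measure, almost every orbit crosses $S$ with positive frequency. By (2) the vertical Lyapunov exponent is negative, while the exponents of $A_t$ are a simple zero, in the direction of $Z$, and $k$ positive numbers. So $\kappa_t$ decays exponentially.

Finally, a ball of radius $r$ contains a ball of radius $r/4$ at distance at least $r/2$ from $q$. In the universal cover, $f$ has an inverse branch from a ball of radius $250\sqrt k\,r$ into this smaller ball. We repeat this until the radius is $1/100$. The next image covers the torus, which proves (4). For (5), take a ball of radius $1/400$ at distance more than $1/10$ from $q$. An inverse branch of $f$ contracts it into itself. The fixed point gives a periodic orbit $\gamma$ whose unstable manifold contains a graph over this ball, and the return of this graph crosses every fibre.
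\end{proof}

We denote by $B_m$ the domain of this lemma, rescaled so that it lies in $\Int I^m$. Its complement is connected, by Alexander duality. We let $B_2$ be the disc of radius $1/2$ with $Z(z,y)=(-z,-2y)$, and $B_1=[-1/2,1/2]$ with $Z(y)=-y$. These two vector fields are also ruled by $\partial_y$.

For the rest of the section, $X$ is a vector field ruled by $V$ on a compact $n$-manifold $N$, with $n\geq3$, and $j+m=n$ with $j,m\geq1$.

\begin{defi}
An embedding $\varphi:S^{j-1}\times I^m\to\partial N$ is {\em adapted} if it sends $\partial_y$ to a positive multiple of $V^\partial$.
\end{defi}

\begin{lemma}
\label{attach}
If $\varphi$ is adapted, then $X$ extends to a ruled vector field on $N\cup_\varphi(D^j\times B_m)$. On the block $D^j\times B_m$ the extension is $(\mu a,Z(b))$, for some large $\mu$, and is ruled by $\partial_y$.
\end{lemma}

\begin{proof}
Add a collar $\partial N\times(-\infty,0]$ on which $X=\partial_t$, and extend $\R V$ invariantly. On the collar this line field is spanned by $V^\partial+g\,\partial_t$ for a function $g$ on $\partial N$. Write $D\varphi(\partial_y)=cV^\partial$ and solve $\partial_y\theta=c\cdot(g\circ\varphi)$. Extend $\theta\circ\varphi^{-1}$ to $\partial N$, subtract a constant to make it negative, and take its graph as the new boundary. This enlarges $N$ by a collar, and now $\varphi$ sends $\partial_y$ to a positive multiple of $V$ itself.

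The vector field $(\mu a,Z(b))$ leaves the block through $S^{j-1}\times B_m$ and enters through $D^j\times\partial B_m$. Glue the first of these faces to $\partial N$ by $\varphi$, using the flows as collars. The two oriented line fields are invariant and agree on the face, so they fit together smoothly. The vector field is inwardly transverse to both faces at the corner, and remains so after rounding it.

Every ergodic measure is supported in $N$ or in $\{0\}\times B_m$. On the latter, $A_t$ is the direct sum of $e^{\mu t}\,\mathrm{Id}$ and the corresponding map for $Z$. So $\kappa_t$ decays exponentially there if $\mu$ is large, and Lemma \ref{crit} applies.
\end{proof}

\begin{lemma}
\label{adapt}
If $j\leq n-2$, every embedding $\varphi:S^{j-1}\times I^m\to\partial N$ is isotopic to an adapted one.
\end{lemma}

\begin{proof}
By Lemma \ref{zeros} we can assume that the image contains no zeros of $V^\partial$. The hypersurface $Q=\varphi(\{y=0\})$ has the homotopy type of $S^{j-1}$, and $j-1<n-2$. So any two sections of the $(n-2)$-sphere bundle of $T\partial N$ over $Q$ are homotopic. By Theorem \ref{hp}(a) we can make $Q$ positively transverse to $V^\partial$ near the core sphere. Shrink $Q$ to this neighborhood and thicken it by the flow of a small multiple of $V^\partial$. The resulting embedding is adapted, and it is isotopic to $\varphi$ by uniqueness of tubular neighborhoods.
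\end{proof}

For $j=n-1$ an adapted embedding exists only if the attaching sphere can be made transverse to $V^\partial$. The next lemma removes this requirement.

\begin{lemma}
\label{top}
Every manifold obtained from $N$ by attaching a handle of index $n-1$ can also be obtained by finitely many attachments as in Lemma \ref{attach}, with $m\in\{1,2\}$.
\end{lemma}

\begin{proof}
Put $d=n-2$. Write the handle as $D^{d+1}\times I$ and let $Q\subset\partial N$ be its attaching $d$-sphere, which we can assume to miss the zeros of $V^\partial$. We first bring $Q$ to the following position:
\begin{itemize}
\item[($*$)] $Q$ is transverse to $V^\partial$ except for folds along $(d-1)$-spheres $\Sigma_i$ which span disjoint flat discs $D_i\subset D^{d+1}$. At all points of $\Sigma_i$, the vector $V^\partial$ points to the same side of $D_i$.
\end{itemize}

Suppose $d=1$. A generic $Q$ has only folds, and their number is even because $Q$ is two-sided. Call a fold positive or negative according to whether $V^\partial$ agrees with an orientation of $Q$. A small zigzag adds two folds of the same sign, and either sign can be chosen. So we can make the numbers of positive and negative folds equal. Match two consecutive folds of opposite signs, disregard them, and repeat. The resulting pairs satisfy ($*$).

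Suppose $d\geq2$. In a trivialization of $T\partial N|Q$, the normal of $Q$ and $V^\partial$ define two maps $S^d\to S^d$. Theorem \ref{hp}(b) applies if their degrees agree. Pushing $Q$ across a nondegenerate zero of $V^\partial$, on a fixed side of $Q$, changes the difference of the degrees by $\pm1$ according to the index of the zero. So it suffices to create zeros of both indices in any given small ball of $\partial N\setminus Q$.

To do this, take a small $d$-disc $D$ in the ball, transverse to $V^\partial$. Attach $D^d\times B_2$ along $\partial D$ by an adapted embedding in which $D$ is $\{y=0,\ z\geq0\}$. The remaining part of $D$ and the cap $D^d\times\{(1/2,0)\}$ form a sphere in the new boundary. It is transverse to $V^\partial$, because $\{y=0\}$ is invariant in the block. Attach $D^{d+1}\times B_1$ along this sphere. The sphere meets the belt circle $\{0\}\times\partial B_2$ once, so the two handles cancel. We recover the manifold $N$, with $V^\partial$ changed only inside the ball. The sum of the indices in the ball is still zero, and the ball now contains the zeros $\{0\}\times\partial B_1$. By Lemma \ref{zeros}, both indices occur.

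After doing this finitely many times, we apply Theorem \ref{hp}(b). By the disc theorem, an isotopy of the parametrization of $Q$ makes all the fold spheres round. They then span disjoint flat discs. They are connected, so ($*$) holds.

Now assume ($*$). Choose an annulus around $\Sigma_i$ transverse to $V^\partial$, and thicken it along $V^\partial$. After applying the Morse lemma with parameters and rescaling, we get disjoint adapted embeddings of $S^{d-1}\times I^2$ in which $Q=\{z=100y^2\}$. This parabola meets $B_2$ in an arc, with endpoints $b_\pm$ in $\{z>0\}$. Near $b_\pm$ both the parabola and the orbits of $Z$ are graphs over the $z$-axis. So, without creating tangencies, we can deform the parabola to coincide with orbits of $Z$ near $b_\pm$.

Attach a block $D^d\times B_2$ along each $\Sigma_i$. Let $Q'$ be the union of the part of $Q$ remaining in the boundary and the caps $D^d\times\{b_\pm\}$. The orbits through a cap and the adjacent part of $Q$ fill a smooth hypersurface. In the block it is the product of $D^d$ with an orbit of $Z$, so it is transverse to $V$. Therefore $Q'$ is a smooth closed hypersurface of the new boundary, everywhere transverse to $V^\partial$.

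The discs $D_i$ cut $D^{d+1}$ into convex pieces. Accordingly, $D^{d+1}\times I$ is the union of handles of index $d$ with cores $D_i$ and of one handle of index $d+1$ for each piece. The former are attached along the $\Sigma_i$, framed by the normal of $\Sigma_i$ in $Q$ and the normal of $Q$. This framing is $(\pm\partial_y,\pm\partial_z)$, with signs constant on $\Sigma_i$. For $d\geq2$ the constancy is clear. For $d=1$ the first sign is constant by ($*$). The second is constant because each arc bounded by $\Sigma_i$ contains an even number of folds in its interior, so $V^\partial$ crosses it in the same direction near both ends.

Thus our blocks are these handles of index $d$, and the components of $Q'$ are the attaching spheres of the handles of index $d+1$. As they are transverse to $V^\partial$, we finish by attaching blocks $D^{d+1}\times B_1$ along them.
\end{proof}

\section{Proof of Theorems \ref{thA}, \ref{thB} and their corollaries}

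\noindent
We shall deduce Theorem \ref{thA} from the following relative version.

\begin{proposition}
\label{rel}
Let $M$ be a compact connected $n$-manifold, $n\geq3$. Let $N\subset\Int M$ be a nonempty compact domain with a ruled vector field, such that every component of $M\setminus N$ meets $\partial M$. Then $M$ is diffeomorphic to a manifold obtained from $N$ by finitely many attachments as in Lemma \ref{attach}.
\end{proposition}

\begin{proof}
Every component of the cobordism $M\setminus\Int N$ meets both of its ends. So $M$ is obtained from $N$ by attaching handles with indices in $[1,n-1]$.

Suppose that the least index is $j\leq n-2$, and take a handle $D^j\times I^m$ of this index. By Lemma \ref{adapt} we can assume that its attaching map is adapted. By Lemma \ref{attach}, $N'=N\cup(D^j\times B_m)$ carries a ruled vector field. Since the complement of $B_m$ is connected, $I^m$ is obtained from $B_m$ by attaching handles with indices in $[1,m-1]$. Their products with $D^j$ are handles with indices in $[j+1,n-1]$, and attaching these to $N'$ gives $N\cup(D^j\times I^m)$. After reordering, we get a handle decomposition of $M$ relative to $N'$ with one handle less of index $j$ and none of lower index.

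After finitely many steps only handles of index $n-1$ remain. We attach them one at a time using Lemma \ref{top}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Place $B_n$ in a ball of $\Int M$. Its complement is connected, so by Proposition \ref{rel} there is a ruled vector field on $M$. It is sectional-Anosov with $\dim E^s=1$ by Lemma \ref{crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Put $d=n-2\geq2$ and start again from $B_n\subset M$. The symbols $\sigma$, $S$, $q$, $f$, $\gamma$, $\Phi$, $\Delta$, $\Pi$ of Lemma \ref{model} and its proof will refer to this domain. The unstable manifold of $\sigma$ first meets $\Pi$ in the sphere
$$
\Sigma=\Phi(\partial\Delta\times\{1\}\times\{0\}).
$$
The {\em width} of a path in $S$ is the diameter of its projection to $\T^d$.

\medskip
{\em Step 1: the manifold.}
The orbits in $W^s(\sigma)\setminus\{\sigma\}$ form a circle, in which those meeting $\Int S$ form an open arc. By Lemma \ref{model}(3) the others come from $\partial B_n$, where they trace a compact arc $J$.

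Follow the proof of Proposition \ref{rel}, and stop when only handles of index $n-1$ remain. We obtain a vector field $X$ ruled by $V$ on a manifold $N$, which is the exterior in $M$ of the cocores of these handles. The cocores are arcs. The manifold $N$ consists of $B_n$, collars, and blocks $D^{j_i}\times B_{m_i}$ with $m_i\geq2$, for $1\leq i\leq l$. Let $\sigma_i$ be the singularity of the $i$th block and put $\sigma_0=\sigma$. All the $\sigma_i$ have $d$-dimensional unstable manifolds. When $m_i\geq3$, let $S_i$ and $\gamma_i$ be the copies in $\{0\}\times B_{m_i}$ of the section and the periodic orbit of Lemma \ref{model}.

At every stage of the construction, a positive orbit which misses $\Int S$ converges to $\sigma$ or ends up in some $\{0\}\times B_{m_i}$. Therefore:
\begin{itemize}
\item[(A)] The points whose positive orbit misses $\Int S$ lie in a countable union of submanifolds of positive codimension, tangent to both $X$ and $V$.
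\end{itemize}
This allows us to take two precautions when attaching the blocks. First, the attaching regions miss $J$, so that $J$ remains in the boundary (we move it along the orbits when collars are added). This is general position, since the core spheres have dimension at most $n-3$. Second, by (A) and a small perturbation of the attaching map, each $W^u(\sigma_i)$ meets $\Int S$. Both perturbations are made on the hypersurface $Q$ of Lemma \ref{adapt}, so the attaching maps remain adapted.

As $W^u(\sigma_i)$ is nowhere tangent to $V$ and $d\geq2$, there is a short path $P_i\subset W^u(\sigma_i)\cap\Int S$ of positive width, for $0\leq i\leq l$. Fix a point $c_0\in\Sigma$ outside the negative orbits of these paths.

The boundary $\partial N$ is connected. Indeed, $H^{m-1}(B_m;\Z_2)=0$ for $m\geq2$, so $H^{n-1}(N;\Z_2)=0$ by induction on the blocks, and hence $H_1(N,\partial N;\Z_2)=0$.

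The set $N(X)$ contains no segment tangent to $V$. Otherwise, by Baire's theorem, all sufficiently negative iterates of some subsegment would lie in $B_n$ or in a single block, where they would be vertical segments of unbounded length. Now consider, for $i\geq1$, the surfaces $W^s(\gamma_i)$ and the two components of $W^s(\sigma_i)\setminus W^{ss}(\sigma_i)$, where $W^{ss}$ denotes the strong stable curve. They are tangent to $V$, so they are not contained in $N(X)$, and hence they reach $\partial N$. Choose one point of $\partial N$ in each of them and call these points the {\em targets}. They are neither in $J$ nor zeros of $V^\partial$.

\medskip
{\em Step 2: a cross section through the targets.}
Let $\pi:N\setminus N(X)\to\partial N$ be the projection along the orbits. Call a point of $\Pi$ {\em direct} if it lies in $\Sigma$ or on the positive orbit of a point of $S$. No point over $\Int\Delta$ is direct. We claim:
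\begin{itemize}
\item[(B)] If $x_k\in\Pi$ are not direct and converge to a point of $\Sigma$, then $x_k\notin N(X)$ for large $k$, and $\pi(x_k)$ accumulates only on $J$.
\end{itemize}
Indeed, the negative orbit of $x_k$ approaches $\sigma$ and then, along a subsequence, follows an orbit of $W^s(\sigma)\setminus\{\sigma\}$. This orbit misses $\Int S$, since $x_k$ is not direct. So it comes from $J$.

Let $c:[-1,1]\to\Phi(\T^d\times\{1\}\times\{0\})$ be a short arc crossing $\Sigma$ transversally at $c(0)=c_0$, with $c(r)$ over $\Int\Delta$ for $r>0$. By (B), $\pi\circ c$ maps $(0,1]$ into a small neighborhood of $J$. It is an embedded arc in $\partial N\setminus J$, nowhere tangent to $V^\partial$. Since $\partial N$ is connected and has dimension at least three, general position lets us prolong it to an arc with the same properties, parametrized by $(0,R]$ and passing through all the targets at parameters in $(2,R-1)$. Lift the prolongation to an extension $c:[-1,R]\to N$ which, just after $r=1$, runs back to $\partial N$ close to the negative orbit of $c(1)$, and then stays in $\partial N$. Add a thin collar to $N$, so that $c$ lies in the interior.

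The vectors $c'$, $X$ and $V$ are independent along $c$. So $c$ thickens to a cross section
$$
G=\{(z,r,y)\in\R^{d-1}\times[-1,R]\times\R:\ |z|\leq\epsilon_1,\ |y|\leq\epsilon_1\},
$$
in which $c(r)=(0,r,0)$ and $\partial_y$ is parallel to $V$. For $|r|\leq1$ we take $G\subset\Pi$, with $y=v$ and with $(z,r)$ coordinates on $\T^d$ in which $\Delta=\{r\geq0\}$. Put $G^+=G\cap\{r>0\}$.

Let $F_1$ be the closure of the union of the positive orbits of $S$, of the $S_i$, and of the part of $\Pi$ over $\T^d\setminus\Int\Delta$. It is positively invariant, contains $G\setminus G^+$, and misses both $c((0,R])$ and the part of $\Pi$ over $\Int\Delta$. By (B) and compactness, if $\epsilon_1$ is small then $G^+$ misses $F_1$ and $N(X)$, and $G$ misses the orbits through $J$.

Moreover, $\pi$ is injective on $G^+$ if $\epsilon_1$ is small. If not, letting $\epsilon_1\to0$, we find pairs of distinct points of $G^+$ on a common orbit which converge to $c(r)$ and $c(r')$, with $0\leq r\leq r'$. If $r>0$ then $r=r'$, which is impossible because $\pi|G$ is a local diffeomorphism at $c(r)$. If $r=0<r'$, then (B) gives $\pi(c(r'))\in J$, which is false. If $r=r'=0$, both points lie in $\Pi$ over $\Int\Delta$. This is impossible too, because an orbit leaving $\Pi$ goes to $S$ and returns to $\Pi$ only at direct points.

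For small $\epsilon_1$ and $\delta>0$ we deduce:
\begin{itemize}
\item[(C)] If $x\in G\cap\{r\geq-\delta\}$ is not a direct point of $\Pi$, its negative orbit leaves $N$ without meeting $S$ and without meeting $G$ again.
\end{itemize}
For $x\in G^+$ this follows from the last two paragraphs. For $r\leq0$, the negative orbit misses $S$ and hence does not meet $\Pi$ again. By (B) it leaves $N$ close to $J$, so it also misses $G\cap\{r\geq1\}$, whose projection stays away from $J$.

Fix $\epsilon_1$, small enough that $G\cap\{r=0\}$ also misses the negative orbits of the $P_i$. Then fix $0<\rho<1/1000$, smaller than the widths of the $P_i$. We take $\rho$ so small that the negative orbits of the points of $\partial S$ over the closed ball $\overline B(q,\rho)$ leave $N$ without meeting $G$. This is possible because the orbits of $(q,\pm1)$ come from $J$. The number $\delta$ is chosen last.

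\medskip
{\em Step 3: the surgery.}
Let $b(z)$ be the square of a bump function supported in $|z|<\epsilon_1$, with $0\leq b\leq1$ and $b(0)=1$. Then $|\nabla b|\leq C_0\sqrt b$ for some $C_0$. Let $\vartheta$ be a smooth convex function on $(-\infty,0]$ which vanishes on $(-\infty,-1]$ and has $\vartheta(0)=R-1$. Choose a diffeomorphism $\psi$ of $G$ which changes only the coordinate $r$, is the identity near $\partial G$ and for $r\leq-\delta$, and satisfies
\begin{equation}
\label{psi}
\psi(z,r,y)=\big(z,\ r+b(z)\vartheta(r/\delta),\ y\big)\qquad\mbox{for } r\leq0,\ |y|\leq\epsilon_1/2.
\end{equation}
In this region $D\psi$ fixes $\partial_y$, and $\|(D\psi)^{-1}\|$ is bounded independently of $\delta\leq1$. Indeed, $\vartheta\leq\min(R,\vartheta')$ by convexity, so
$$
\vartheta\,|\nabla b|\leq C_0\sqrt{Rb\vartheta'}\leq C_0\sqrt R\,(1+b\vartheta'/\delta).
$$
Cut $N$ along $G$ and reglue it so that an orbit arriving at $x\in G$ continues from $\psi(x)$. Since $\psi$ is isotopic to the identity relative to $\partial G$, the new manifold is diffeomorphic to $N$. Denote the new vector field by $X'$.

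By (C), an orbit of $X'$ which lies in $N(X')$, or starts on $S$, arrives at $G\cap\{r\geq-\delta\}$ only at direct points. Such a point lies in $\Sigma$ or comes from a point of $S$ close to the fibre over $q$. So the orbit has just spent a time at least $T$ in the plug without meeting $G$, where $T\to\infty$ as $\delta\to0$. In particular, for small $\delta$ it arrives with $|y|<\epsilon_1/4$, inside the region of (\ref{psi}).

Hence $\R V$ is continuous and invariant along these orbits. Each such arrival multiplies the bound on $\kappa_t$ by a constant $C_1\geq1$ independent of $\delta$, and there are at most $t/T+1$ arrivals in time $t$. Using (\ref{ruled}) between arrivals we get
$$
\kappa_t\leq K(KC_1)^{t/T+1}e^{-\lambda t}.
$$
This is measured in the old metric, which for fixed $\delta$ is comparable to a metric on the new manifold. We take $\delta$ so small that $KC_1\leq e^{\lambda T/2}$. Then $X'$ is sectional-Anosov by Lemma \ref{crit}. The estimate also shows that two points of $N(X')$ in one fibre of $S$ lie on the same strong stable manifold.

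We also take $\delta$ so small that the surgery affects neither the negative orbits of the $P_i$ nor the return map of $S$ over $\{d(p,q)\geq\rho/20\}$. Then $\gamma$ and the conclusion of Lemma \ref{model}(5) persist.

In particular, $W^u(\gamma)$ contains a graph in $S$ over a neighborhood of $q$. It crosses $W^s(\sigma)$, and its image in $\Pi$ contains a graph $y=y(z,r)$ over $-\delta\leq r<0$, with $|y|<\epsilon_1/4$. The map $\psi$ stretches the part $z=0$ of this graph over $-\delta\leq r<R-1$. So the stretched graph crosses the vertical segment of $G$ through each target. The positive orbits of these segments never meet $G$ again, so the segments still lie in the corresponding stable manifolds. Thus, for $X'$:
\begin{itemize}
\item[(D)] $W^u(\gamma)$ meets transversally $W^s(\sigma)$, each $W^s(\gamma_i)$, and both components of $W^s(\sigma_i)\setminus W^{ss}(\sigma_i)$ for each $i\geq1$.
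\end{itemize}

From now on $Y$ is any vector field sufficiently $C^1$ close to $X'$. It is sectional-Anosov, its compact invariant sets without singularities are hyperbolic, and compact parts of its invariant manifolds depend continuously on the point and on $Y$ \cite{hps}, \cite{bm}. We keep the same names for the continuations of $\gamma$ and of the singularities. Recall that an attracting set contains the unstable manifolds of its hyperbolic subsets.

\medskip
{\em Step 4: every nonempty attracting set $A$ of $Y$ contains $\gamma$.}
Let $S^\rho$ be the part of $S$ over $\{d(p,q)\geq\rho/10\}$. On $S^\rho$ the return map of $Y$ is $C^1$ close to that of $X'$. Let $\Gamma_Y$ be the hyperbolic set of points all of whose forward and backward returns lie in $S^\rho$.

The unstable manifold of a point of $\Gamma_{X'}$ contains a graph over a ball of radius $\rho/10$, as one sees by following the inverse branches of $f$. By Lemma \ref{model}(4), it meets $W^s(\gamma)$ transversally. By compactness the same holds for all points of $\Gamma_Y$. So it suffices to show that $A$ meets $\Gamma_Y$. Since $A$ is closed and invariant, it is enough to find a point of $A$ all of whose forward returns lie in $S^\rho$.

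Every path in $S$ of width at least $\rho$ contains such a point. Indeed, its projection contains a point $p$ with $d(p,q)\geq\rho/2$, and a subpath of $\overline B(p,\rho/4)$ joining $p$ to the boundary of this ball. The image of this subpath under $f$ leaves $B(f(p),2\rho)$, because the inverse branch of $f$ on that ball contracts by a factor at least $1000$. So the path has a subpath in $S^\rho$ whose return under $Y$ again has width at least $\rho$. Repeating this gives nested subpaths, and any point in their intersection will do.

If $A$ contains a singularity $\sigma_i$, it contains $W^u(\sigma_i)$ and hence a path close to $P_i$. This path has width greater than $\rho$, and we are done.

Suppose that $A$ has no singularities and meets $S$. If $A\cap S$ has no points over $B(q,\rho)$, all its returns lie in $S^\rho$. Otherwise, note that $A$ is a compact lamination by unstable manifolds, which are transverse to the fibres. By the choice of $\rho$, it misses $\partial S$ over $\overline B(q,\rho)$. So a diameter of this ball lifts to a path in $A\cap S$ of width $2\rho$, and we are done again.

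It remains to exclude that $A$ has no singularities and misses $S$. Suppose that this happens for attracting sets $A_k$ of vector fields $Y_k\to X'$. The unstable manifolds in $A_k$ are complete hypersurfaces tangent to the bundle $E^c$ of $Y_k$, so they contain discs of uniform size. A Hausdorff limit of the $A_k$ therefore contains a Lipschitz $(n-1)$-disc $D\subset N(X')$ transverse to $V$, and the $X'$-orbits through $D$ miss $\Int S$. They also miss $\partial S$ over $\overline B(q,\rho)$. Hence they can arrive at $G\cap\{r\geq-\delta\}$ only in $\Sigma$. So each of them lies in $W^u(\sigma)$, which has dimension $n-2$, or is an orbit of $X$ contained in the set described in (A). Both sets meet $D$ in measure zero, a contradiction.

\medskip
{\em Step 5: transitivity.}
Following an idea in \cite[Section 3]{cy}, call $x\in N(Y)$ {\em visible} if its strong stable manifold meets $W^u(\gamma)$. Such an intersection is transverse. So visibility is an open condition on $(x,Y)$, and it is invariant under the flow.

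We claim that every regular point $x\in N(X')$ is visible. If its orbit meets $S$, this follows from Lemma \ref{model}(5). If its orbit meets some $S_i$, it follows from the same statement for $\gamma_i$, together with (D) and the Inclination Lemma. Otherwise its positive orbit eventually follows $X$ and converges to a singularity $\sigma_i$. Here $i\geq1$, because the orbits through $J$ are not in $N(X')$. Also $x\notin W^{ss}(\sigma_i)$, since along that curve $X'$ is tangent to $E^s$ and would grow exponentially in negative time. So $x$ lies in a component of $W^s(\sigma_i)\setminus W^{ss}(\sigma_i)$. In the linear coordinates at $\sigma_i$, the strong stable leaves of this component which are close to $\sigma_i$ meet any given orbit of the component. The claim now follows from (D).

Let $U$ be a small open neighborhood of the singularities, such that for every $Y$ close to $X'$ a positive orbit contained in $U$ converges to a singularity. By the claim and compactness, all points of $N(Y)\setminus U$ are visible for $Y$ close to $X'$. Also, $W^u(\gamma)$ still meets every $W^s(\sigma_i)$.

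Let $A$ be a nonempty attracting set of $Y$. By Step 4 it contains $W^u(\gamma)$. Hence it contains all the singularities and the omega-limit set of every visible point. So $N(Y)$ is a compact invariant set in the basin of $A$, which forces $A=N(Y)$. By Conley's theorem \cite{co}, $N(Y)$ is chain transitive. Being attracting, it is a Lyapunov stable chain recurrence class.

Crovisier and Yang \cite[Theorem A]{cy} proved that, for a $C^1$ open and dense set of vector fields on a closed manifold, every sectional-hyperbolic Lyapunov stable chain recurrence class is a robustly transitive attractor. Extend $X'$ to the double of $N$, and choose a $C^\infty$ vector field close to it in this open and dense set. Its restriction to $N$ is the required flow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co1}]
For $n\geq4$, every finitely presented group is the fundamental group of a compact $n$-manifold built from handles of index at most two. Apply Theorem \ref{thB} to this manifold. The arcs have codimension at least three, so their exterior has the same fundamental group.
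\end{proof}

\begin{proof}[Proof of Corollary \ref{co2}]
Remove an open ball and apply Theorem \ref{thB}. The complement of the resulting domain $N$ is a ball with $1$-handles. Extend the vector field over it as a gradient-like vector field with one source in the ball and, in each handle, one saddle with one-dimensional stable manifold. The source and these stable manifolds form a finite graph, and all other orbits enter $N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co3}]
In dimension three, all the blocks used in Proposition \ref{rel} have $m\leq2$. So every positive orbit enters the initial domain $N$ or converges to a singularity. The stable manifolds of the singularities have dimension at most two. Hence the orbits entering $N$ fill an open and dense subset of $M$.

For the first flow, suspend a DA diffeomorphism of $\T^2$ derived from $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ which preserves the linear stable foliation, and remove a tubular neighborhood of the repelling orbit \cite{fw}. We obtain a trapping region $N$ of a hyperbolic attractor. By Lemma \ref{crit}, the vector field is ruled by the linear stable direction. The manifold $N$ is the exterior of the figure-eight knot, so it embeds in a ball of $M$ with connected complement. Proposition \ref{rel} then gives an essentially hyperbolic sectional-Anosov flow on $M$.

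For the second flow, take $N=B_3$. By Lemma \ref{model}(4), $W^s(\sigma)$ is dense in $S$. By Lemma \ref{model}(3) it is dense in $B_3$, and therefore in $M$.
\end{proof}

\end{document}
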